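\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title{On uniqueness in law for polynomial and analytic diffusions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a second order operator on $\R^2$ with real analytic coefficients has at most one solution to its martingale problem for each initial law. The covariance matrix may degenerate arbitrarily and may be indefinite off the state space. No assumption is made on the state space or on the drift at its boundary. In particular, every two-dimensional polynomial diffusion is determined by its generator, whether or not the associated moment problems are determinate. This settles the uniqueness problem of Filipovi\'c and Larsson in dimension two.
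\end{abstract}

\maketitle

\textbf{AMS Subject Classification (2020)}. 60 J 60 (Primary), 60 H 10, 44 A 60 (Secondary).\\

\textbf{Key words:} martingale problem, polynomial diffusion, degenerate diffusion, uniqueness in law, Puiseux series

\section{Introduction}
Polynomial diffusions are a standard class of models in mathematical finance and population genetics, see \cite{ckt}, \cite{fl}. They are continuous processes on a closed subset of $\R^d$ with generator
\begin{align}\label{gen}
Lf=\frac12\sum_{i,j}a_{ij}\,\partial_i\partial_jf+\sum_i b_i\,\partial_if,
\end{align}
where the $a_{ij}$ and the $b_i$ are polynomials of degree at most two and one, respectively. All mixed moments of such a process can be computed from $L$ and the starting point. These moments may be indeterminate, as they are for geometric Brownian motion. The following question was left open in \cite[Section 4]{fl}:
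\smallskip

{\it Is the law of a polynomial diffusion determined by $L$ and the starting point?}
\smallskip

\noindent
The answer is yes for $d=1$, by the theorem of Yamada and Watanabe. For $d\geq2$ it is shown in \cite{fl} to be yes if the marginals have exponential moments, or if the process is built from a uniquely determined one by Lipschitz equations. If jumps are allowed, the answer is no: Kallsen and Kr\"uhner \cite{kk} found two different polynomial processes with the same analytic symbol.

We answer the question for $d=2$, and we need no restriction on the degrees. Our main result (Theorem \ref{main}) says that {\it for arbitrary real analytic $a$ and $b$ on $\R^2$, two solutions of the martingale problem for $L$ with the same initial law coincide.} The case $d\geq 3$ is not decided here.

The difficulty is that $a$ is positive semidefinite only on the set visited by the process. This set can have corners, cusps and one-dimensional parts, and $a$ need not have a Lipschitz square root on it. We overcome this in two steps. First we prove a criterion of Yamada--Watanabe type for systems in which one coordinate $u$ has variance exactly $u$. Then we show that the mere existence of a solution restricts the Taylor series of $a$ so strongly that this criterion applies at every point, after a possibly singular change of time and of coordinates.

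Section \ref{prelim} describes the state space and reduces uniqueness to a local property. The criterion (Proposition \ref{crit}) is proved in Section \ref{critsec}. In Section \ref{zeros} we classify the zeros of $a$ by their linear parts and treat all types but one. The remaining type, where the drift dominates, occupies Section \ref{drift}. Section \ref{mainsec} contains the main theorem and its application to polynomial diffusions (Corollary \ref{poly}), and Section \ref{examples} gives examples.

If $a$ is of class $C^2$ and positive semidefinite on the whole space, uniqueness follows from the Lipschitz square root of M.~Freidlin \cite{fr} and of R.~Phillips and L.~Sarason \cite{ps}. Degeneration at a boundary was studied by S.~Ethier \cite{et} and later in many papers, among them \cite{abbp}, \cite{bp}, \cite{dp}, \cite{bp2}, \cite{em}, \cite{fp}. These works allow any dimension and often much rougher coefficients, but they prescribe the shape of the state space and the way in which $a$ degenerates.

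Several of our tools are borrowed. We use the Yamada--Watanabe method \cite{yw} in the local time form of J.-F.~Le Gall \cite{lg}. The representation of a square root noise by a space-time white noise is familiar from branching processes, see \cite{dl}. Lemma \ref{flow} is a version of the easy half of the Stroock--Varadhan support theorem. The alternative between idempotents and nilpotents in Section \ref{zeros} is classical for quadratic differential equations \cite{ky}.

\section{Solutions and their state space}\label{prelim}
Throughout, $a$ is a real analytic function on $\R^2$ with values in the symmetric $2\times2$ matrices, $b:\R^2\to\R^2$ is real analytic, and $L$ is given by (\ref{gen}). We put
$$\Gamma(f,g):=L(fg)-fLg-gLf=\nabla f^{\top}a\,\nabla g.$$
Let $Z$ be the coordinate process on $C([0,\infty),\R^2)$. Stopping times refer to its right-continuous filtration, and $Z^T$ is the process stopped at $T$.

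\begin{dfn}
A \emph{solution} is a probability measure on $C([0,\infty),\R^2)$ under which $f(Z_t)-\int_0^tLf(Z_s)\,ds$ is a martingale for each $f\in C_c^\infty(\R^2)$. It is a solution \emph{from $z$} if $Z_0=z$ almost surely. We denote by $E$ the closure of the set of points from which a solution exists.
\end{dfn}

Under a solution, $d\langle f(Z),g(Z)\rangle_t=\Gamma(f,g)(Z_t)\,dt$ for smooth $f,g$. Hence $a$ is positive semidefinite on $E$. If $T$ is a stopping time, the conditional law of $Z_{T+\cdot}$ given $(T,Z^T)$ is a solution from $Z_T$, almost surely on $\{T<\infty\}$; see \cite[Section 6.1]{sv}. In particular, almost all paths stay in $E$.

\begin{lem}\label{flow}
For each $\eta\in\R^2$ the sets $E$ and $\partial E$ are invariant under the local flow of the vector field $a\eta$. Moreover, $\det a=0$ on $\partial E$.
\end{lem}
\begin{proof}
Let $P$ be a solution from $z$ and let $\gamma:[0,1]\to\R^2$ be an integral curve of $a\eta$ with $\gamma(0)=z$. Let $\tau$ be the exit time from an open disc containing $\gamma$, and let $M$ be the martingale part of $Z$. Define an equivalent measure $P_n$ by taking as density the stochastic exponential of $n\,\eta\cdot M$ at time $\tau\wedge n^{-1}$. By Girsanov's theorem,
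$$Z_{(s/n)\wedge\tau}=z+\int_0^{s\wedge n\tau}a(Z_{r/n})\eta\,dr+R^n_s,\qquad 0\le s\le 1,$$
where $\sup_s|R^n_s|\to0$ in $P_n$-probability. Gronwall's lemma gives $Z_{1/n}\to\gamma(1)$ in $P_n$-probability, so $\gamma(1)\in E$. By continuity this holds for all $z\in E$. Since $\eta$ may be replaced by any real multiple, the flow preserves $E$ and its complement, hence also $\partial E$.

If $z\in E$ and $a(z)$ is invertible, the map $\eta\mapsto\gamma(1)$ is a local diffeomorphism at $0$. Thus $z$ is an interior point of $E$.
\end{proof}

We recall some consequences of Puiseux's theorem \cite[Chapter 2]{wall}. Let $(x,y)$ be analytic coordinates near the origin and let $f\neq0$ be an analytic germ. In a small punctured disc the zero set of $f$ is a finite disjoint union of smooth arcs, called half-branches. Suppose a half-branch contains points $(x_n,y_n)\to0$ with $y_n>0$ and $x_n/y_n\to0$. Then it is the graph $x=\varphi(y)$, $y>0$, of a convergent Puiseux series with $\ord\varphi>1$. Here $\ord$ denotes the lowest exponent, and $\ord 0=\infty$. Further, every formal power series $\varphi$ with $\varphi(0)=0$ and $f(\varphi(y),y)=0$ converges.

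If $\det a\not\equiv0$, a half-branch of $\{\det a=0\}$ is called a {\it boundary branch} if it contains points of $\partial E$ tending to the origin.

\begin{lem}\label{branch}
Along a boundary branch $x=\varphi(y)$ we have
\begin{align}\label{tangent}
\Gamma(x,x)=\varphi'\,\Gamma(x,y),\qquad \Gamma(x,y)=\varphi'\,\Gamma(y,y).
\end{align}
\end{lem}
\begin{proof}
Near a point of $\partial E$ on the branch, $\partial E$ is contained in the branch. By Lemma \ref{flow}, all vectors $a\eta$ are tangent to the branch at this point, which is (\ref{tangent}). A convergent Puiseux series whose zeros accumulate at $0$ vanishes identically.
\end{proof}

\begin{lem}\label{puiseux}
Let $R(\varphi)=F(y,\varphi,\varphi')$, where $F$ is analytic near $0$. Let $\theta>1$ and let $j\geq0$ be an integer. Suppose that
$$\ord\big(R(\varphi)-R(\psi)\big)=j+\ord(\varphi-\psi)$$
for all convergent Puiseux series $\varphi\ne\psi$ of order at least $\theta$. Then $R(\varphi)=0$ has at most one solution in this class, and this solution is a power series.
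\end{lem}
\begin{proof}
Uniqueness is clear. Suppose that a solution $\varphi$ has a first non-integer exponent $k$, and let $p$ be the sum of the preceding terms. Then $R(p)=R(p)-R(\varphi)$ is analytic and has order $j+k$, which is impossible.
\end{proof}

Next we localize. For an open set $G\subseteq(0,\infty)\times\R^2$ put
$$\tau_G:=\inf\{t>0:(t,Z_t)\notin G\}.$$

\begin{dfn}
A point $z$ is a \emph{point of uniqueness} if there is an open set $G$ such that $\tau_G>0$ almost surely under each solution from $z$, and the law of $(\tau_G,Z^{\tau_G})$ is the same under all these solutions.
\end{dfn}

\begin{lem}\label{local}
If every point is a point of uniqueness, then two solutions $P,Q$ with the same initial law coincide.
\end{lem}
\begin{proof}
Call a stopping time $T$ good if $(T,Z^T)$ has the same law $\nu$ under $P$ and $Q$. The time $0$ is good. By path continuity, so is the limit of an increasing sequence of good times.

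Let $T$ be good, and let $P_h,Q_h$ be the conditional laws of $Z_{T+\cdot}$ given $(T,Z^T)=h$. We parametrize open sets by the subsets of a countable base, that is, by $\{0,1\}^{\N}$. Then $\tau_G$ is jointly Borel in $G$ and the path, because $\tau_G>r$ means that $G$ contains the graph over $[1/n,r]$ for all large $n$.

Consider the pairs $(h,G)$ such that $\tau_G>0$ almost surely under $P_h$ and $(\tau_G,Z^{\tau_G})$ has the same law under $P_h$ and $Q_h$. They form a Borel set. By assumption, its section is nonempty for $\nu$-almost all $h$ with $T<\infty$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{ke} yields a Borel map $h\mapsto G(h)$ which selects from these sections $\nu$-almost everywhere. Then $T':=T+\tau_{G(T,Z^T)}(Z_{T+\cdot})$ is a good stopping time, and $T'>T$ almost surely on $\{T<\infty\}$.

Iterating, we get an increasing family of good times $T_\alpha$ indexed by the countable ordinals. The numbers $\Ex\, e^{-T_\alpha}$ decrease strictly as long as they are positive. Hence $T_\alpha=\infty$ almost surely for some $\alpha$, and $P=Q$.
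\end{proof}

\section{A criterion for local uniqueness}\label{critsec}
We use three standard facts of stochastic calculus.
\begin{itemize}
\item[(F1)] If a continuous semimartingale satisfies $d\langle X\rangle\le C|X|\,dt$, its local time at $0$ vanishes, so that $d|X|=\sgn(X)\,dX$ \cite[Lemma IX.3.3]{ry}.
\item[(F2)] Let $H$ be a separable Hilbert space and $\sigma$ a predictable process of linear maps $H\to\R^2$. A continuous square integrable martingale with bracket $\int\sigma\sigma^*ds$ equals $\int\sigma\,dB$ on an extension of the probability space, where $B$ is a cylindrical Wiener process on $H$ \cite[Theorem 8.2]{dz}.
\item[(F3)] Two continuous adapted processes, each given together with such a Wiener process, can be realized on one filtered space with the same Wiener process. One takes them conditionally independent given $B$ \cite{yw}, \cite{on}.
\end{itemize}

For two points $p,p'$ we write $f,f'$ for the values of a function and put $\Delta f=f-f'$.

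\begin{prop}\label{crit}
Let $z\in\R^2$, let $G$ be a bounded open set and let $D\subseteq E$ be a bounded Borel set. Assume that under each solution from $z$, almost surely $\tau_G>0$ and $Z_t\in D$ for $0<t<\tau_G$. Let $u,v$ be smooth near $\overline D$, with $u\geq0$ on $D$ and $(u,v)$ injective on $D$. Suppose that on $D$
\begin{gather*}
\Gamma(u,u)=\kappa u,\qquad \Gamma(u,v)=\kappa uk,\qquad \Gamma(v,v)=\kappa\,(uk^2+e),\\
(Lu,Lv)=\kappa\beta,
\end{gather*}
with Borel functions $\kappa,k,e,\beta$, where $\kappa$ is positive and bounded. Put $d=|\Delta u|+|\Delta v|$. Suppose there are a constant $K\ge1$ and a Borel function $\Lambda\geq0$ such that:
\begin{itemize}
\item[(i)] $|k|\le K$, $\ (u\wedge u')(\Delta k)^2\le Kd$ and $|\Delta e|\le Kd$ for all $p,p'\in D$.
\item[(ii)] $|\Delta\beta|\le(\Lambda+\Lambda')\,d$ for all $p,p'\in D$, and $\int_0^{\tau_G}(\kappa\Lambda)(Z_t)\,dt<\infty$ almost surely under each solution from $z$.
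\end{itemize}
Then $z$ is a point of uniqueness.
\end{prop}
\begin{proof}
Since $a$ is positive semidefinite on $D$, we have $e\geq0$. Take a solution from $z$. Let $s\mapsto t_s$ be the inverse of $t\mapsto\int_0^t\kappa(Z_r)\,dr$ on $[0,\tau_G]$, kept constant after the time $S$ at which it reaches $\tau_G$. The process $\Xi_s=(t_s,Z_{t_s})$ is continuous and leaves $G$ at the bounded time $S$. Put $U_s=u(Z_{t_s})$ and $V_s=v(Z_{t_s})$.

Let $H=L^2(0,\infty)\oplus\R$ and let $\sigma$ have the rows
$$\sigma_1=\big(1_{[0,u]},\,0\big),\qquad \sigma_2=\big(k1_{[0,u]},\,\sqrt e\,\big).$$
By (F2), $d(U,V)=\beta\,ds+\sigma\,dB$ up to time $S$. Take a second solution from $z$ and use (F3) to realize $\Xi$ and $\Xi'$ with the same $B$. We work on $[0,S\wedge S']$. By (i),
$$|\Delta\sigma_1|^2=|\Delta u|,\qquad|\langle\Delta\sigma_1,\Delta\sigma_2\rangle|\le K|\Delta u|,\qquad|\Delta\sigma_2|^2\le3K^2d.$$
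Put $\xi=|U-U'|$, $\zeta=(V-V')/(9K^2)$ and $\delta=\xi+|\zeta|$. By (F1), $\xi$ has no local time term. Thus the drifts of $\xi$ and $\zeta$ are bounded by $C(\Lambda+\Lambda')\delta$, and
\begin{align}\label{brackets}
d\langle\xi\rangle=\xi\,ds,\qquad |d\langle\xi,\zeta\rangle|\le\tfrac13\,\xi\,ds,\qquad d\langle\zeta\rangle\le\tfrac13\,\delta\,ds.
\end{align}

For $0<\eps\le1$ define
$$r=\sqrt{\xi^2+\zeta^2+\eps^2},\qquad q=\xi+r,\qquad \Phi=r+\xi\log(R/q),$$
where the constant $R$ is so large that always $\log(R/q)\geq1$. Then $\Phi\geq\delta/2$ and $q\geq\delta$. Direct computation gives
\begin{gather*}
\Phi_\xi=\log\frac Rq,\qquad\Phi_\zeta=\frac\zeta q,\\
\Phi_{\xi\xi}=-\frac1r,\qquad\Phi_{\xi\zeta}=-\frac{\zeta}{rq},\qquad\Phi_{\zeta\zeta}=\frac{\xi}{rq}+\frac{\eps^2}{rq^2}.
\end{gather*}
By (\ref{brackets}), twice the second order term in It\^o's formula for $\Phi$ is at most
$$-\frac\xi r+\frac{2\xi}{3r}+\frac{\xi}{3r}+\frac{\delta\eps^2}{3rq^2}=\frac{\delta\eps^2}{3rq^2}.$$
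This is bounded by $1$ and tends to $0$ pointwise as $\eps\to0$, also where $\delta=0$. The first order term is at most $C(\Lambda+\Lambda')\,\omega(\delta)$, where $\omega(\delta)=\delta\log(R/\delta)$. The initial value of $\Phi$ is $\eps$. Letting $\eps\to0$, we obtain
$$\Ex\,\delta_T\le C\,\Ex\int_0^T(\Lambda+\Lambda')\,\omega(\delta_s)\,ds$$
for every stopping time $T\le S\wedge S'$.

Let $T_c$ be the minimum of $S\wedge S'$ and the time at which $\int_0^\cdot(1+\Lambda+\Lambda')\,ds$ reaches $c$. Put $f(c)=\Ex\,\delta_{T_c}$. Since $\omega$ is concave, $f(c)\le C\int_0^c\omega(f(c'))\,dc'$. As $\int_{0}d\delta/\omega(\delta)=\infty$, Osgood's lemma gives $f=0$. By (ii), $\delta=0$ on $[0,S\wedge S']$.

Since $(u,v)$ is injective and $t_s=\int_0^s\kappa(Z_{t_r})^{-1}dr$, it follows that $\Xi=\Xi'$ on this interval. Hence $S=S'$, because $G$ is open. So $\Xi$ and $\Xi'$ are equal, and $\Xi$ determines $(\tau_G,Z^{\tau_G})$.
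\end{proof}

Condition (i) follows from
\begin{itemize}
\item[(i$'$)] {\it $k$ is bounded, and $uk$ and $uk^2+e$ are Lipschitz on $D$ with respect to $d$.}
\end{itemize}
Indeed, $(u\wedge u')|\Delta k|\le|\Delta(uk)|+C|\Delta u|$ and $|\Delta(uk^2)|\le C|\Delta u|+C(u\wedge u')|\Delta k|$.

\begin{cor}\label{easy}
Each of the following implies that $z\in E$ is a point of uniqueness.
\begin{itemize}
\item[(a)] There are analytic coordinates $(u,v)$ near $z$ such that $\Gamma(u,u)=\kappa u$ and $\Gamma(u,v)=\kappa uk$, with $\kappa,k$ analytic and $\kappa(z)>0$.
\item[(b)] $a(z)\neq0$.
\item[(c)] All solutions from $z$ stay on a fixed Lipschitz graph $x=\varphi(y)$ until they leave a fixed neighbourhood of $z$.
\end{itemize}
\end{cor}
\begin{proof}
Let $G$ be the product of $(0,1)$ and a small disc around $z$. In case (a) we have $u\geq0$ on $E$ near $z$, and all data are Lipschitz. In case (b) choose affine coordinates $(x,y)$ centred at $z$ with $a_{11}(z)>0$, and apply (a) to $u=1+x$, $v=y$. In case (c) take $u=0$, $v=y$, $\kappa=1$, $k=0$, and let $D$ lie in the graph.
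\end{proof}

\section{Zeros of the covariance matrix}\label{zeros}
In this section and the next we assume that $a(0)=0$ and that a solution from $0$ exists. Our goal is to show that $0$ is a point of uniqueness. Linear changes of the coordinates $z=(x,y)$ are made freely, and $e_1,e_2$ is the corresponding basis.

\begin{lem}\label{rest}
If $b(0)=0$, then $Z\equiv0$ under every solution from $0$.
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Put $f_1=\chi x$, $f_2=\chi y$ and $g=\chi|z|^2+1-\chi$. Each of $Lf_1,Lf_2,Lg$ has compact support and vanishes at $0$, so it differs from a linear combination of $f_1,f_2$ by at most $Cg$. Gronwall's lemma, applied to $|\Ex f_1(Z_t)|+|\Ex f_2(Z_t)|+\Ex g(Z_t)$, gives $\Ex g(Z_t)=0$.
\end{proof}

From now on let $b(0)\neq0$. Let $A$ be the linear part of $a$. For a linear form $\ell$ let $A[\ell]$ be the linear part of $\Gamma(\ell,\ell)$. We call $\ell\ne0$ an {\it idempotent} if $A[\ell]=\ell$. If $\ell\neq0$ and $A[\ell]=c\ell$ with $c\neq0$, then $\ell/c$ is an idempotent.

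\begin{lem}\label{idem}
If there is an idempotent, then $0$ is a point of uniqueness.
\end{lem}
\begin{proof}
We take the idempotent as the coordinate $x$, so that $a_{11}=x+O(|z|^2)$.

Suppose first that near $0$ the set $E$ lies in a sector $|y|\le Cx$. On this sector the function $\kappa=a_{11}/x$, with $\kappa(0)=1$, has bounded gradient near $0$ and hence is Lipschitz. Take $u=x$ and $v=y$. Then $k=a_{12}/a_{11}$, with $k(0)=0$, is bounded, and $a/\kappa$ and $b/\kappa$ are Lipschitz. Thus (i$'$) and (ii) hold and Proposition \ref{crit} applies.

Suppose next that $\det a\equiv0$. Then $(u,v)=(a_{11},y)$ are coordinates and $a_{12}^2=ua_{22}$. Hence $u$ divides all entries of $a$, and Corollary \ref{easy}(a) applies with $\kappa(0)=1$.

Now assume that neither case occurs. Since $a_{11}\geq0$ on $E$, we have $x\geq-Cy^2$ on $E$ near $0$. As $E$ lies in no sector, there are points $(x_n,y_n)\to0$ of $E$ with $x_n/y_n\to0$, and we may assume $y_n>0$. Decreasing $x_n$, we can arrange that they lie in $\partial E$. So there is a boundary branch $x=\varphi(y)$ with $\ord\varphi>1$.

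The second equation in (\ref{tangent}) shows that $a_{12}=O(|x|+y^2)$. By the first, $\varphi$ solves $R(\varphi):=a_{11}(\varphi,y)-\varphi'a_{12}(\varphi,y)=0$. If $\varphi,\psi$ are Puiseux series of order greater than $1$ and $\varphi-\psi\sim cy^k$, then $R(\varphi)-R(\psi)\sim cy^k$. By Lemma \ref{puiseux}, $\varphi$ is analytic. Put $u=x-\varphi(y)$. By (\ref{tangent}), $u$ divides $\Gamma(u,u)$ and $\Gamma(u,y)$. Moreover, $\Gamma(u,u)=u+O(|z|^2)$. So Corollary \ref{easy}(a) applies again.
\end{proof}

\begin{lem}\label{normal}
Suppose that there is no idempotent. Then $0$ is a point of uniqueness, or there are linear coordinates and $\lambda\in\R$ such that
\begin{align}\label{nf}
b(0)=e_2\qquad\text{and}\qquad A=\lambda y\,e_1e_1^{\top}\quad\text{or}\quad A=\lambda x\,e_2e_2^{\top}.
\end{align}
\end{lem}
\begin{proof}
The binary cubic form $\ell\mapsto\ell\wedge A[\ell]$ has a nontrivial real zero, which we take as the coordinate $x$. As there is no idempotent, $A_{11}=A[x]=0$.

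Suppose that $A_{12}=0$, and put $\ell=A_{22}$. Then $A[\ell]=\ell(e_2)^2\ell$, so $\ell(e_2)=0$. Thus $A=\ell\,ww^{\top}$ for a vector $w\neq0$ with $\ell(w)=0$. We choose new coordinates with $b(0)=e_2$. If $\ell(b(0))\neq0$, we take $e_1=w$ and obtain the first form in (\ref{nf}). Otherwise $\ell=0$ or $w$ is parallel to $b(0)$, and we obtain the second form.

Now suppose that $A_{12}\neq0$. Then $\det A\neq0$, so $\det a\not\equiv0$. On $E$ we have $a_{12}^2\le a_{11}a_{22}=O(|z|^3)$. We pass to new coordinates in which $x$ is the old linear form $A_{12}$. Then
\begin{align}\label{horn}
|x|\le C|y|^{3/2}\quad\text{on $E$ near $0$}.
\end{align}
Since $b(0)\ne0$, a solution from $0$ is not constant, so $0$ is not isolated in $E$. The extreme points of the horizontal slices of $E$ near $0$ belong to $\partial E$. Hence there is a boundary branch tangent to the $y$-axis. By (\ref{tangent}), $A_{11}$ and $A_{12}$ are multiples of $x$. Again $A_{11}=0$, as there is no idempotent. Therefore
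$$A_{11}=0,\qquad A_{12}=\mu x,\qquad A_{22}=\alpha y+\gamma x,\qquad\text{with }\mu\neq0.$$
We have $A[y+sx]=\alpha y+(\gamma+2s\mu)x$. If $\alpha\notin\{0,2\mu\}$, this equals $\alpha(y+sx)$ for some $s$, which produces an idempotent. So $\alpha\in\{0,2\mu\}$, and $\mu\neq k\alpha$ for all $k>1$.

Every boundary branch in $y>0$ solves $R(\varphi):=a_{12}(\varphi,y)-\varphi'a_{22}(\varphi,y)=0$. If $\varphi,\psi$ have order at least $3/2$ and $\varphi-\psi\sim cy^k$, then $R(\varphi)-R(\psi)\sim(\mu-k\alpha)cy^k$. By Lemma \ref{puiseux} there is at most one boundary branch in $y>0$, and likewise in $y<0$. By (\ref{horn}), each horizontal slice of $E$ near $0$ thus has at most one point, and these points lie on a Lipschitz graph. Corollary \ref{easy}(c) applies.
\end{proof}

\section{The case of dominating drift}\label{drift}
In this section we assume (\ref{nf}). In both normal forms,
\begin{align}\label{orders}
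a_{12}=O(|z|^2),\qquad a_{22}=O(|x|+y^2).
\end{align}

We first choose a better coordinate than $x$. The part of $L$ which lowers degrees by one is $\partial_y+\frac\lambda2y\,\partial_x^2$ or $\partial_y+\frac\lambda2x\,\partial_y^2$. It maps the span of the monomials $x^iy^{l-i}$, $0\le i<l$, onto the forms of degree $l-1$, since its matrix is triangular with nonzero diagonal. The rest of $L$ does not lower degrees. By recursion there is a formal power series
$$\hat u=x+O(|z|^2)\qquad\text{with}\qquad L\hat u=0.$$
In the formal coordinates $(\hat u,y)$ we expand
$$\Gamma(\hat u,\hat u)=\alpha_0(y)+\alpha_1(y)\,\hat u+O(\hat u^2),\qquad n:=\ord\alpha_0,\quad m:=\ord\alpha_1 .$$
By (\ref{nf}), $n,m\in\{1,2,\dots,\infty\}$.

Below, $u$ is a Taylor polynomial of $\hat u$ of sufficiently high degree $N$. Then $(u,y)$ are analytic coordinates and $Lu=O(|z|^N)$. The expansions of $\Gamma(u,u)$ and $\Gamma(u,y)$ in $(u,y)$ agree with the formal ones up to degree $N$. By (\ref{orders}), $\Gamma(u,y)=O(|z|^2)$ and $a_{22}=O(|u|+y^2)$. We write $Y_t=y(Z_t)$ and $U_t=u(Z_t)$.

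\begin{lem}\label{size}
Let $1\le w<\infty$ satisfy $2w-1\le n$ and $w-1\le m$, and let $N\geq2w$. Under each solution from $0$, almost surely $Y_t/t\to1$ and $U_t=o(t^{w-1/4})$ as $t\to0$.
\end{lem}
\begin{proof}
Let $\tau$ be the exit time from a small disc, and let $\chi\ge0$ be a cutoff function equal to $1$ on it. For $f\in C_c^\infty$ we have $\Ex f(Z_t)=f(0)+tLf(0)+O(t^2)$. For $f=\chi|z|^2$ and $f=\chi a_{22}$, which are nonnegative on $E$, this is $O(t^2)$. By Doob's inequality,
$$\Ex\sup_{s\le t\wedge\tau}|Y_s-s|^2=O(t^3).$$
The Borel--Cantelli lemma along $t=2^{-i}$ gives $Y_t/t\to1$.

Now stop also when $|Y_t|>2t$ for the first time, and call the resulting time $\tau'$. It is positive almost surely. Before $\tau'$ we have
$$|Lu|\le C(t^N+|U_t|),\qquad\Gamma(u,u)\le C\big(t^{2w-1}+t^{w-1}|U_t|+U_t^2\big).$$
Hence $g(t)=\Ex\sup_{s\le t\wedge\tau'}U_s^2$ satisfies $g(t)\le C(t^{2w}+t^w\sqrt{g(t)}+t\,g(t))$. So $g(t)=O(t^{2w})$, and the Borel--Cantelli lemma finishes the proof.
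\end{proof}

Thus the process starts inside a thin horn, and we need estimates on such horns. Fix an integer $j\geq1$ and $h\in\{j/2,j\}$. Put
$$v=y^{j+1},\qquad\rho=u/y^h,\qquad \mathcal H=\{0<y<2\eps,\ |\rho|<y^{1/4}\}.$$
We call a function {\it tame} if it is an analytic function of $(\sqrt y,\rho)$ near $(0,0)$. Analytic functions of $z$ are tame. The number $\eps>0$ will always be taken small enough.

\begin{lem}\label{tame}
Let $f$ be tame, $\Lambda=Cy^{-j-3/4}$ and $d=|\Delta u|+|\Delta v|$. For $C$ large, on $\mathcal H$
$$|\Delta f|\le(\Lambda+\Lambda')\,d,\qquad|\Delta(vf)|\le Cd,\qquad|\Delta(\sqrt v\,f)|^2\le Cd.$$
\end{lem}
\begin{proof}
In the coordinates $(u,v)$ the set $\mathcal H$ is convex, because $h+1/4<j+1$. There $|\partial_uf|\le Cy^{-h}$ and
$$|\partial_vf|\le Cy^{-j}\big(y^{-1/2}+|\rho|/y\big)\le Cy^{-j-3/4}.$$
This gives the first inequality, and it shows that $(v\wedge v')|\Delta f|\le Cd$. The other two follow, since $f$ is bounded.
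\end{proof}

We shall apply Proposition \ref{crit} with $D=E\cap\mathcal H$ and
$$G=\{(t,z):0<t<\eps,\ t/2<y<2t,\ z\in\mathcal H\}.$$
The function $\kappa$ will have the form $y^j\psi$ with $\psi$ tame and $\psi(0,0)>0$. Then $\kappa\Lambda\le Ct^{-3/4}$ on $G$, so condition (ii) holds as soon as $\beta$ is tame. If $a_{22}/y$ is tame, then
\begin{align}\label{vtame}
\frac{Lv}{\kappa}=\frac{j+1}{\psi}\Big(b_2+\frac{j\,a_{22}}{2y}\Big)\qquad\text{and}\qquad\frac{\Gamma(v,v)}{\kappa v}=\frac{(j+1)^2a_{22}}{\psi\,y}
\end{align}
are tame. We now distinguish three cases.

\begin{lem}\label{gauss}
If $n<\infty$ and $n\le2m$, then $0$ is a point of uniqueness.
\end{lem}
\begin{proof}
Take $j=n$, $h=n/2$ and $w=(n+1)/2$. By Lemma \ref{size}, $\tau_G>0$ almost surely. Since $m\geq h$, we have $\kappa:=\Gamma(u,u)=y^n\psi$ with $\psi$ tame and $\psi(0,0)\neq0$. As $\kappa\geq0$ along the paths, $\psi(0,0)>0$. For $N\geq2n$ the function $Lu/\kappa$ is tame.

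The function $a_{22}/y$ is tame as well. This is clear for $n\geq2$. If $n=1$, the first normal form in (\ref{nf}) holds, so $a_{22}=O(|z|^2)$, and $u^2/y=\rho^2$.

Write $\Gamma(u,y)=\gamma_0(y)+u\gamma_1$, where $\gamma_1(0)=0$. Along the paths, for small $t$, we have $\Gamma(u,y)^2\le\kappa a_{22}\le Cy^{2w}$ and $|u|\le y^{w-1/4}$. Hence $\ord\gamma_0\geq w-1/4$. Since $2w$ is an integer, $\ord\gamma_0\geq w$. Therefore $\Gamma(u,y)/\sqrt v$ is tame.

We apply Proposition \ref{crit} to $\tilde u=(1+u/2)^2$ and $v$. Note that $|\Delta\tilde u|$ is comparable to $|\Delta u|$. We have
$$\Gamma(\tilde u,\tilde u)=\kappa\tilde u,\qquad\frac{L\tilde u}{\kappa}=\Big(1+\frac u2\Big)\frac{Lu}{\kappa}+\frac14,\qquad k=\frac{(n+1)\,\Gamma(u,y)}{(1+u/2)\,\psi}.$$
Together with (\ref{vtame}) this shows that $\beta$, $k/\sqrt v$ and $e/v$ are tame. Lemma \ref{tame} gives (i) and (ii).
\end{proof}

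\begin{lem}\label{root}
If $m<\infty$ and $n>2m$, then $0$ is a point of uniqueness.
\end{lem}
\begin{proof}
After changing the signs of $x$ and $u$ if necessary, $\alpha_1\sim cy^m$ with $c>0$. We claim that there is an analytic function $\varphi(y)=O(y^{m+1})$ such that
\begin{align}\label{char}
\Gamma(u,u)=\varphi'\,\Gamma(u,y),\qquad\Gamma(u,y)=\varphi'a_{22}\qquad\text{on the curve }u=\varphi(y).
\end{align}

Suppose that $\det a\equiv0$. The function $\Gamma(u,u)/y^{2m}$ is analytic in $(y,u/y^m)$. It vanishes at the origin, where its derivative in the second variable is $c$. By the implicit function theorem, $\Gamma(u,u)$ vanishes on an analytic curve $u=\varphi(y)=O(y^{m+1})$, and the zero is simple for $y\neq0$. Since $\Gamma(u,y)^2=\Gamma(u,u)\,a_{22}$, both $\Gamma(u,y)$ and $a_{22}$ vanish on this curve. So (\ref{char}) holds.

Suppose that $\det a\not\equiv0$. By Lemma \ref{size} with $w=m+1$, the set $E$ contains points tending to $0$ with $y>0$ and $|u|\le y^{m+3/4}$. For large $C$ and small $y>0$ we have $\Gamma(u,u)<0$ at $u=-Cy^{m+1}$, so these latter points are not in $E$. Hence there is a boundary branch $u=\varphi(y)$ with $\ord\varphi\geq m+3/4$. It satisfies (\ref{char}) for $y>0$, and therefore
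$$R(\varphi):=\big(\Gamma(u,u)-\varphi'^2a_{22}\big)\big|_{u=\varphi(y)}=0.$$
Let $\varphi_1,\varphi_2$ have order at least $m+3/4$ and let $\varphi_1-\varphi_2\sim c'y^k$. On these curves $a_{22}=O(y^{7/4})$, so the second term of $R$ contributes $O(y^{m+k+1/2})$ to $R(\varphi_1)-R(\varphi_2)$. The contribution of the first term is asymptotic to $cc'y^{m+k}$. By Lemma \ref{puiseux}, $\varphi$ is analytic. This proves the claim.

We now replace $u$ by $u-\varphi(y)$. Then still $U_t=o(t^{m+3/4})$ and $\Gamma(u,y)=O(|z|^2)$. By (\ref{char}),
$$\Gamma(u,u)=\kappa u,\qquad\Gamma(u,y)=k_0u$$
with analytic functions $\kappa,k_0$ and $k_0(0)=0$. Using $\varphi'=O(y^m)$ and (\ref{orders}), we find
$$\kappa=cy^m+O(y^{m+1}+|u|),\qquad Lu=O(y^m+|u|).$$

Take $j=h=m$. Then $\tau_G>0$ almost surely, and $\kappa=y^m\psi$ with $\psi$ tame and $\psi(0,0)=c$. In particular, $u\geq0$ on $D$. The functions $Lu/\kappa$, $a_{22}/y$ and $k_0/y$ are tame. Hence so are $k=(m+1)k_0/\psi$ and $uk/v=\rho k/y$. By (\ref{vtame}) and Lemma \ref{tame}, conditions (i$'$) and (ii) hold for $(u,v)$.
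\end{proof}

\begin{lem}\label{flat}
If $n=m=\infty$, then $0$ is a point of uniqueness.
\end{lem}
\begin{proof}
Let $I$ be the prime ideal generated by $\hat u$ in $\R[[x,y]]$. It is also generated by $x-\varphi(y)$ for a formal series $\varphi$.

Lemma \ref{size} applies for every $w$. Along the paths it gives
$$\Gamma(u,y)^2\le\Gamma(u,u)\,a_{22}=O(t^{2w-2}).$$
So the restriction of $\Gamma(u,y)$ to $u=0$ has order at least $w-1$. Letting $w$ and $N$ tend to infinity, we get $\Gamma(\hat u,y)\in I$. Since also $\Gamma(\hat u,\hat u)\in I$ and $L\hat u=0$, it follows that
\begin{align}\label{ideal}
LI\subseteq I,\qquad\det a\in I,\qquad \Gamma(f,g)\in I\quad\text{for }f\in I,\ g\in\R[[x,y]].
\end{align}

We show that $\varphi$ converges. This is clear if $I$ contains a nonzero analytic germ, so assume that it does not. Then $\det a=0$. Since the ring of analytic germs is factorial, $a=g\,XX^{\top}$ with an analytic germ $g\neq0$ and an analytic vector field $X$. From $g\,(X\hat u)^2\in I$ we get $XI\subseteq I$. Hence the analytic vector field $X_0=L-\frac12gX^2$ satisfies $X_0I\subseteq I$. Since $g(0)X(0)=0$, we have $X_0(0)=b(0)=e_2$. So $\varphi$ solves the regular analytic differential equation $\varphi'=(X_0x/X_0y)(\varphi,y)$, and it converges after all.

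By (\ref{ideal}), the analytic function $f=x-\varphi(y)$ satisfies $|Lf|+|\Gamma(f,f)|\le C|f|$ on a small disc. By (F1) and Gronwall's lemma, $f(Z_t)=0$ until the exit from this disc. Corollary \ref{easy}(c) applies.
\end{proof}

\section{The uniqueness theorem and polynomial diffusions}\label{mainsec}
We can now put the pieces together.

\begin{thm}\label{main}
Let $a$ and $b$ be real analytic on $\R^2$. Then two solutions of the martingale problem for $L$ with the same initial law coincide.
\end{thm}
\begin{proof}
By Lemma \ref{local} it suffices to show that each point $z$ is a point of uniqueness. We may assume that a solution from $z$ exists. By Corollary \ref{easy}(b) and Lemma \ref{rest}, we may also assume that $a(z)=0$ and $b(z)\neq0$. Lemmas \ref{idem} and \ref{normal} reduce this case to the normal forms (\ref{nf}). These are covered by Lemmas \ref{gauss}, \ref{root} and \ref{flat}.
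\end{proof}

\begin{cor}\label{poly}
Let $a$ and $b$ be polynomial on $\R^2$, of degree at most two and one, respectively. Let $F\subseteq\R^2$ be any closed set and let $\sigma$ be a Borel matrix function with $\sigma\sigma^{\top}=a$ on $F$. Then uniqueness in law holds for $F$-valued solutions of
$$dZ_t=b(Z_t)\,dt+\sigma(Z_t)\,dW_t.$$
If an $F$-valued solution exists from each $z\in F$, then the laws $P_z$ form a strong Markov family and depend weakly continuously on $z$.
\end{cor}
\begin{proof}
By It\^o's formula the law of such a process solves the martingale problem, so Theorem \ref{main} gives uniqueness. The coefficients $b$ and $\sigma$ grow at most linearly on $F$. Hence the laws $P_z$ are tight for $z$ in a bounded set. Every limit point of $P_{z_i}$ with $z_i\to z$ is a solution from $z$, so it equals $P_z$. Finally, the conditional law of $Z_{T+\cdot}$ given the past at a finite stopping time $T$ is a solution from $Z_T$, so it equals $P_{Z_T}$.
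\end{proof}

\section{Examples}\label{examples}
The first three examples are polynomial diffusions with $a(0)=0$. In the first and third, solutions are obtained from Skorokhod's existence theorem after taking positive parts under the square roots.

\begin{exa}
On the quadrant $x,y\geq0$ consider
$$dX=Y\,dt+\sqrt{X(1+X+Y)}\,dW^1,\qquad dY=dt+\sqrt{XY}\,dW^2 .$$
Neither equation is autonomous. Since $Lx^l\geq\frac12l(l-1)x^l$ on the quadrant, we have $\Ex X_t^l\geq e^{l(l-1)t/4}(\Ex X_{t/2})^l$. So $X_t$ has no exponential moments for $t>0$. Uniqueness holds by Corollary \ref{poly}. At the origin, $x$ is an idempotent.
\end{exa}

\begin{exa}
Let $B$ be a planar Brownian motion, regarded as complex valued, and let $W$ be an independent real one. Let $d\Theta=dB+\Theta\,dW$. Then $(|\Theta|^2,\operatorname{Re}\Theta^3)$ is a polynomial diffusion on the cusp $y^2\le x^3$, with
$$a=\begin{pmatrix}4x(1+x)&6y(1+x)\\6y(1+x)&9(x^2+y^2)\end{pmatrix},\qquad b=\begin{pmatrix}2+x\\3y\end{pmatrix}.$$
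Its tip falls under the first case in the proof of Lemma \ref{idem}. By Theorem \ref{main}, uniqueness persists when $b$ is replaced by any analytic drift.
\end{exa}

\begin{exa}
On the non-convex set $y^2\geq2x$ consider
$$dX=Y\,dt,\qquad dY=(1+Y)\,dt+\sqrt{Y^2-2X}\,dW.$$
The function $f=y^2-2x$ satisfies $Lf=2y^2+f$ and $\Gamma(f,f)=4y^2f$, so the set is invariant. At the origin the drift is tangent to the boundary. This is the situation of Lemma \ref{root} with $m=2$.
\end{exa}

On the line, Lipschitz continuity of $a$ and $b$ suffices for uniqueness. The following well-known example shows that this is no longer so in the plane.

\begin{exa}
Let $a(z)$ be $|z|$ times the identity matrix and let $b=0$. If $B$ is a planar Brownian motion from $0$, regarded as complex valued, then both $Z\equiv0$ and $Z=B^2/4$ solve the martingale problem from $0$.
\end{exa}

\begin{thebibliography}{99}
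\bibitem{abbp} S.R. Athreya, M.T. Barlow, R.F. Bass and E.A. Perkins, Degenerate stochastic differential equations and super-Markov chains, Probab. Theory Related Fields {\bf 123} (2002), 484--520.
\bibitem{bp} R.F. Bass and E.A. Perkins, Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains, Trans. Amer. Math. Soc. {\bf 355} (2003), 373--405.
\bibitem{bp2} R.F. Bass and E.A. Perkins, Degenerate stochastic differential equations arising from catalytic branching networks, Electron. J. Probab. {\bf 13} (2008), 1808--1885.
\bibitem{ckt} C. Cuchiero, M. Keller-Ressel and J. Teichmann, Polynomial processes and their applications to mathematical finance, Finance Stoch. {\bf 16} (2012), 711--740.
\bibitem{dz} G. Da Prato and J. Zabczyk, {\it Stochastic Equations in Infinite Dimensions}, Cambridge Univ. Press, 1992.
\bibitem{dl} D.A. Dawson and Z. Li, Stochastic equations, flows and measure-valued processes, Ann. Probab. {\bf 40} (2012), 813--857.
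\bibitem{dp} D.A. Dawson and E.A. Perkins, On the uniqueness problem for catalytic branching networks and other singular diffusions, Illinois J. Math. {\bf 50} (2006), 323--383.
\bibitem{em} C.L. Epstein and R. Mazzeo, {\it Degenerate Diffusion Operators Arising in Population Biology}, Princeton Univ. Press, 2013.
\bibitem{et} S.N. Ethier, A class of degenerate diffusion processes occurring in population genetics, Comm. Pure Appl. Math. {\bf 29} (1976), 483--493.
\bibitem{fp} P.M.N. Feehan and C.A. Pop, On the martingale problem for degenerate-parabolic partial differential operators with unbounded coefficients and a mimicking theorem for It\^o processes, Trans. Amer. Math. Soc. {\bf 367} (2015), 7565--7593.
\bibitem{fl} D. Filipovi\'c and M. Larsson, Polynomial diffusions and applications in finance, Finance Stoch. {\bf 20} (2016), 931--972.
\bibitem{fr} M.I. Freidlin, On the factorization of non-negative definite matrices, Theory Probab. Appl. {\bf 13} (1968), 354--356.
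\bibitem{kk} J. Kallsen and P. Kr\"uhner, On uniqueness of solutions to martingale problems --- counterexamples and sufficient criteria, Electron. J. Probab. {\bf 25} (2020).
\bibitem{ky} J.L. Kaplan and J.A. Yorke, Nonassociative, real algebras and quadratic differential equations, Nonlinear Anal. {\bf 3} (1979), 49--51.
\bibitem{ke} A.S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{lg} J.-F. Le Gall, Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. {\bf 986}, Springer, 1983, 15--31.
\bibitem{on} M. Ondrej\'at, Uniqueness for stochastic evolution equations in Banach spaces, Dissertationes Math. {\bf 426} (2004).
\bibitem{ps} R.S. Phillips and L. Sarason, Elliptic-parabolic equations of the second order, J. Math. Mech. {\bf 17} (1968), 891--917.
\bibitem{ry} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
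\bibitem{sv} D.W. Stroock and S.R.S. Varadhan, {\it Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{wall} C.T.C. Wall, {\it Singular Points of Plane Curves}, Cambridge Univ. Press, 2004.
\bibitem{yw} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, J. Math. Kyoto Univ. {\bf 11} (1971), 155--167.
\end{thebibliography}

\end{document}
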